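\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}

\def\F{{\mathbb{F}}}
\def\poly{\textsf{poly}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Subspace Evasive Sets from Sums of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dvir and Lovett that, over any finite field $\F$, there is an explicit subset of $\F^n$ of size $|\F|^{(1-\eps)n}$ with at most $(k/\eps)^k$ points in each $k$-dimensional affine subspace. The set is obtained by cutting a message into blocks and appending to each block $x$ the $k$ symbols $y_i=\sum_j x_j^{i+j}$. Its size and its encoding are therefore immediate, and the intersection bound takes a page of linear algebra. The proof does not use Bezout's theorem, exponential sums, the algebraic closure, or any assumption on the size or characteristic of the field.
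\end{abstract}

\section{Introduction}

\subsection{Subspace evasive sets}

A set $S\subset\F^n$ is called {\em $(k,c)$-subspace evasive} if no affine subspace of dimension $k$ contains more than $c$ of its points. These sets were introduced by Pudl\'ak and R\"odl \cite{PR04} in connection with Ramsey graphs, and Guruswami \cite{Gur11} asked for explicit ones with $|S|$ about $|\F|^{(1-\eps)n}$ and $c$ depending only on $k$ and $\eps$. Dvir and Lovett \cite{DL12} gave the first construction. This note gives a simpler proof of their theorem.

\begin{THM}[Main theorem]\label{THM-main}
Let $\F$ be any finite field, let $k\ge1$ and $0<\eps<1$, and suppose that $m=k/\eps$ is an integer dividing $n$. Then there is an explicit $(k,(k/\eps)^k)$-subspace evasive set $S\subset\F^n$ of size $|\F|^{(1-\eps)n}$.
\end{THM}

The word {\em explicit} has the same meaning as in \cite{DL12}: one can efficiently encode messages as elements of $S$, recover them, and list the points of $S$ in a given subspace (see Section~\ref{sec-explicit}). The assumption on $m$ is also the one made in their formal statement \cite[Theorem 3.2]{DL12}. Their informal statement omits it and has a strict inequality for $|S|$. A few more lines give that version too.

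\begin{THM}\label{THM-round}
Let $k\ge1$ and $0<\eps<1$, with $\eps\le1/2$ if $k=1$. For all $n\ge n_0(k,\eps)$ and every finite field $\F$, there is an explicit $(k,(k/\eps)^k)$-subspace evasive set $S\subset\F^n$ with $|S|>|\F|^{(1-\eps)n}$.
\end{THM}

The two restrictions are needed: any two points lie on a line, and for $n=k$ the whole of $S$ lies in one subspace of dimension $k$.

The set in Theorem~\ref{THM-main} is a product of $n/m$ copies of the graph of the map $\F^{m-k}\to\F^k$ given by
$$
y_i=x_1^{i+1}+x_2^{i+2}+\cdots+x_{m-k}^{i+m-k},\qquad i=1,\ldots,k.
$$
The idea of the analysis is as follows. If a subspace of dimension $k$ leaves $a$ of the $x_j$ free, then it imposes at least $a$ equations on the $y_i$. Because the exponents grow with both $i$ and $j$, the free variables can be weighted so that each of $a$ such equations is dominated by a power of a different variable. A system of this shape has at most $m^a$ solutions.

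\subsection{Earlier proofs}

Dvir and Lovett use the common zeros of the polynomials $\sum_j A_{i,j}x_j^{d_j}$, where $A$ is a matrix with nonsingular minors. They show that the intersection with a subspace is finite over the algebraic closure, and then apply Bezout's theorem. Since the set is defined implicitly, they must also show that it is large and can be encoded. Its size comes either from Weil's bound or from having $k$ exponents coprime to $|\F|-1$. The encoder needs the coprime exponents, which they obtain by allowing larger degrees and choosing a special field, using primes in arithmetic progressions. Dvir, Koll\'ar and Lovett \cite{DKL14} gave a more direct proof of finiteness by means of Laurent series on algebraic curves. They keep Bezout's theorem and the same treatment of size and encoding.

For a graph there is nothing to prove about size or encoding. However, the graph of the polynomials of \cite{DL12} is not evasive, since the part of it above any coordinate axis lies in a plane. Letting the exponent depend on $i$ repairs this, and also makes the matrix $A$ unnecessary. The exponents $i+j$ and the weights that go with them (Claim~\ref{cla-weights}) are what is new here. The passage to echelon form, the reduction of monomials and the product over blocks are adapted from \cite{DL12}, whose substitution $t_i\mapsto t_i^{D_i}$ is itself a way of weighting variables. Our counting lemma is a special case of the footprint bound \cite{GH00}. The use of a sum of distinct powers to handle lines goes back at least to Gabizon and Raz \cite{GR08}.

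Other known arguments give a weaker form of explicitness. Ben-Aroya and Shinkar \cite{BS12} have an elementary construction with the better bound $(2/\eps)^k$. Brakensiek et al.\ \cite{BCC26} obtain $O((k/\eps)\log(k/\eps))$ by composing subspace design codes with a graph found by a derandomized search. Both constructions are explicit only for constant $k$ and $\eps$. Sudakov and Tomon \cite{ST22} give a non-explicit proof, with a larger intersection bound, using random polynomials. The construction below is a single formula for all $k$, $\eps$ and $\F$.

\subsection{List-decodable codes}

Following \cite{Gur11}, Dvir and Lovett reduce the list size of folded Reed--Solomon codes to a constant by restricting the messages to an evasive set. This uses the set only through its size, its intersection bound and its explicitness. The present set can therefore be used in its place, and the field no longer has to be specially chosen.

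\subsection{Organization}

Section~\ref{sec-graph} proves the intersection bound for one block, and Section~\ref{sec-evasive} takes the product over the blocks. Section~\ref{sec-explicit} gives the algorithms, completing the proof of Theorem~\ref{THM-main}. Theorem~\ref{THM-round} is proved in Section~\ref{sec-round}.

\section{An everywhere-finite graph}\label{sec-graph}

In this section $\F$ is an arbitrary field. In particular, the theorem below says that $V$ is an {\em everywhere-finite} variety in the sense of \cite{DL12}.

\begin{thm}[One block]\label{thm-block}
Let $s,k\ge1$, let $m=s+k$, and let
$$
V:=\Big\{(x,y)\in\F^s\times\F^k \;:\; y_i=\sum_{j=1}^s x_j^{i+j}\ \text{ for } i=1,\ldots,k\Big\}.
$$
Then $|V\cap H|\le m^r$ for every affine subspace $H\subset\F^m$ of dimension $r\le k$.
\end{thm}

The rest of the section proves this theorem. Fix $H$, and list the coordinates in the order
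$$
x_s,\ x_{s-1},\ \ldots,\ x_1,\ y_1,\ y_2,\ \ldots,\ y_k.
$$
Call a coordinate {\em free} if, on $H$, it is not an affine function of the coordinates listed before it. Exactly $r$ coordinates are free, and on $H$ every other coordinate is an affine function of the free ones before it. Let the free $x$-coordinates be
$$
t_1=x_{j_1},\ \ldots,\ t_a=x_{j_a},\qquad j_1>\cdots>j_a .
$$
They determine $x$ on $H$, and $x$ determines $y$ on $V$. So $|V\cap H|=|T|$, where $T\subset\F^a$ is the set of values of $(t_1,\ldots,t_a)$ on $V\cap H$. If $a=0$ there is nothing more to prove, so let $a\ge1$.

Only $r-a\le k-a$ of the $y$-coordinates are free, so at least $a$ of them are not. Let the first $a$ of these be
$$
y_{i_1},\ \ldots,\ y_{i_a},\qquad i_1<\cdots<i_a,
$$
and put $e_b:=i_b+j_b\le m$. We choose weights for the variables so that $t_b^{e_b}$ is the heaviest term of $y_{i_b}$.

\begin{claim}\label{cla-weights}
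There are real numbers $1=w_1<\cdots<w_a$ such that
$$
(i_b+j_c)\,w_c<(i_b+j_b)\,w_b\qquad\text{whenever } c\ne b.
$$
\end{claim}

\begin{proof}
Consider the lines $L_c(z)=(z+j_c)w_c$. Starting from $w_1=1$, choose $w_{c+1}$ so that $L_{c+1}$ meets $L_c$ at $z=i_c+\frac12$. Since $j_{c+1}<j_c$, this gives $w_{c+1}>w_c$. Hence $L_{c+1}$ is below $L_c$ for $z\le i_c$ and above it for $z\ge i_c+1$. At $z=i_b$ we get
$L_1(i_b)<\cdots<L_b(i_b)$ and $L_b(i_b)>\cdots>L_a(i_b)$.
\end{proof}

Define the {\em weight} of the monomial $t_1^{\alpha_1}\cdots t_a^{\alpha_a}$ to be $\sum_c\alpha_cw_c$, and call one monomial {\em lighter} than another if its weight is strictly smaller.

\begin{claim}\label{cla-relation}
For each $b$, the monomial $t_b^{e_b}$ agrees on $T$ with a linear combination of lighter monomials.
\end{claim}

\begin{proof}
On $H$, the coordinate $y_{i_b}$ is an affine function of the $x_j$ and of the $y_i$ with $i<i_b$. Substitute $y_i=\sum_jx_j^{i+j}$ into this relation. It then expresses $x_{j_b}^{e_b}$, on $V\cap H$, as a linear combination of powers $x_j^e$ with
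$$
0\le e\le i_b+j\qquad\text{and}\qquad (j,e)\ne(j_b,e_b).
$$
Consider one such power. If $j>j_1$ then it is constant on $H$. Otherwise let $c$ be the largest index with $j_c\ge j$. On $H$, the coordinate $x_j$ is an affine function of $t_1,\ldots,t_c$, so $x_j^e$ expands into monomials of weight at most
$$
e\,w_c\;\le\;(i_b+j_c)\,w_c\;\le\;e_b\,w_b .
$$
By Claim~\ref{cla-weights}, equality in the second step forces $c=b$. Equality in the first step then forces $(j,e)=(j_b,e_b)$, which is excluded.
\end{proof}

It remains to count the solutions of such a system.

\begin{lem}\label{lem-count}
Give $t_1,\ldots,t_a$ positive weights, and let $T\subset\F^a$. If each $t_b^{e_b}$ agrees on $T$ with a linear combination of lighter monomials, then $|T|\le e_1\cdots e_a$.
\end{lem}

\begin{proof}
The hypothesis passes to subsets, so we may assume that $T$ is finite. By interpolation, the monomials span the $|T|$-dimensional space of functions from $T$ to $\F$. Call a monomial {\em reduced} if no $t_b^{e_b}$ divides it. Any other monomial agrees on $T$ with a combination of lighter ones. Only finitely many monomials are lighter than a given one, so by induction on the weight the $e_1\cdots e_a$ reduced monomials already span the space.
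\end{proof}

Thus $|V\cap H|\le e_1\cdots e_a\le m^a\le m^r$, and Theorem~\ref{thm-block} is proved.

\paragraph{Example.} Let $s=k=2$ and $H=\{y_1=\alpha,\ y_2=\beta\}$. Then $t_1=x_2$ and $t_2=x_1$, and the relations are $t_1^3=\alpha-t_2^2$ and $t_2^3=\beta-t_1^4$. With the weights $w_1=1$ and $w_2=7/5$ both right-hand sides are lighter than the left, so there are at most $9$ solutions.

\section{Subspace evasive sets}\label{sec-evasive}

We now pass from one block to many.

\begin{thm}\label{thm-evasive}
Let $\F,k,\eps,m,n$ be as in Theorem~\ref{THM-main}, and let $V\subset\F^m$ be the graph of Theorem~\ref{thm-block} with $s=m-k$. Then $S:=V^{n/m}\subset\F^n$ has size $|\F|^{(1-\eps)n}$ and is $(k,m^k)$-subspace evasive.
\end{thm}

The size is $|\F|^{sn/m}=|\F|^{(1-\eps)n}$, since $V$ is the graph of a function on $\F^s$. The intersection bound follows from Theorem~\ref{thm-block} by repeated use of the next claim, with $d=m$. This is the product argument of \cite[Claim 3.4]{DL12}.

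\begin{claim}\label{cla-product}
Suppose that each of $U\subset\F^{n_1}$ and $W\subset\F^{n_2}$ has at most $d^r$ points in any affine subspace of dimension $r$, for all $r\le k$. Then the same holds for $U\times W$.
\end{claim}

\begin{proof}
Let $H$ have dimension $r\le k$, and let its projection to $\F^{n_1}$ have dimension $r'$. The fibers of this projection are affine subspaces of dimension $r-r'$. So a point $(u,w)$ of $(U\times W)\cap H$ has at most $d^{r'}$ possible values of $u$, and for each of them at most $d^{r-r'}$ possible values of $w$.
\end{proof}

\section{Explicitness of the construction}\label{sec-explicit}

\subsection{Encoding and decoding}

To encode a message in $\F^{(1-\eps)n}$, cut it into blocks of length $s$ and append $y_1,\ldots,y_k$ to each block. This is a bijection onto $S$, and it takes $O(nm)$ field operations with no preprocessing. To invert it, delete the appended symbols. To test membership in $S$, recompute them.

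\subsection{Listing the points in a subspace}

For this task \cite{DL12} invokes general algorithms for zero-dimensional polynomial systems. These apply here too, since Theorem~\ref{thm-block} holds over every field. For completeness we give a direct algorithm, using the standard eigenvalue method \cite{AS88}.

Its only subroutine finds the roots in $\F$ of a univariate polynomial of degree $N$. This can be done by trying all elements of $\F$, which suffices for list-decoding, or by a randomized algorithm in expected time $\poly(N,\log|\F|)$ \cite{Rab80}.

\begin{claim}\label{cla-list}
Given an affine subspace $H\subset\F^n$ of dimension at most $k$, one can list $S\cap H$ using $\poly(n,m^k)$ operations and calls to a root finder for polynomials of degree at most $m^k$.
\end{claim}

\begin{proof}
We fix the blocks one at a time, as in Claim~\ref{cla-product}. That claim bounds the number of partial solutions at every stage by $m^k$. So it suffices to treat a single block, for which we use the notation of Section~\ref{sec-graph}.

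Let $N=e_1\cdots e_a\le m^k$. For $u\in\F^a$, let $v(u)\in\F^N$ be the vector of values of the reduced monomials at $u$. It is nonzero, because $1$ is reduced. For each $b$ and each reduced monomial $\mu$, use Claim~\ref{cla-relation} to rewrite $t_b\mu$ in terms of reduced monomials. This gives $N\times N$ matrices $M_b$ with
$$
M_b\,v(u)=u_b\,v(u)\qquad\text{for all } u\in T .
$$
The rewriting is efficient. Since $w_{c+1}/w_c\le j_c/j_{c+1}$, all the $w_c$ lie in $[1,s]$. Hence every monomial that occurs has degree at most $kms\le m^3$, and there are $m^{O(k)}$ of them. If we always rewrite a heaviest non-reduced monomial, none is rewritten twice.

Call $(u_1,\ldots,u_c)\in\F^c$ {\em viable} if some nonzero vector $v$ satisfies $M_bv=u_bv$ for all $b\le c$. This is tested by solving a linear system. Common eigenvectors with different tuples of eigenvalues are linearly independent, so there are at most $N$ viable tuples of each length. Those of length $c+1$ are found from those of length $c$ by trying each root of the characteristic polynomial of $M_{c+1}$. Every point of $T$ is viable, so we finish by checking which viable tuples of length $a$ give points of $V\cap H$.
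\end{proof}

This completes the proof of Theorem~\ref{THM-main}.

\section{Proof of Theorem~\ref{THM-round}}\label{sec-round}

The proof of Theorem~\ref{thm-block} gives a slightly better bound, which leaves room for rounding.

\begin{claim}\label{cla-sharp}
In Theorem~\ref{thm-block} we have $|V\cap H|\le(s+1)^r$.
\end{claim}

\begin{proof}
Let $h=r-a$ be the number of free $y$-coordinates. Then $i_b\le b+h$ and $j_b\le s+1-b$, so $|T|\le(s+1+h)^a$. It remains to show that $(s+1+h)^a\le(s+1)^{a+h}$. The two sides agree for $h=0$. Since $a\le s$, increasing $h$ by one multiplies the left side by at most
$$
\Big(1+\frac1{s+1}\Big)^s\le\prod_{j=1}^s\Big(1+\frac1j\Big)=s+1. \qedhere
$$
\end{proof}

Put $d=\lfloor k/\eps\rfloor\ge2$. It suffices to find the graph of a map $\F^{\ell-k}\to\F^k$, with $\ell>k/\eps$ independent of $\F$, that has at most $d^r$ points in each affine subspace of dimension $r\le k$. Indeed, take the product of $\lfloor n/\ell\rfloor$ copies of this graph and set the remaining coordinates to zero. By Claim~\ref{cla-product} the result is $(k,d^k)$-subspace evasive. Its size is $|\F|^{(\ell-k)\lfloor n/\ell\rfloor}$, which exceeds $|\F|^{(1-\eps)n}$ for $n\ge n_0(k,\eps)$.

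For $k\ge2$, take $V$ with $s=d-1$ and apply Claim~\ref{cla-sharp}. Here $\ell=d+k-1\ge d+1>k/\eps$. The algorithms of Section~\ref{sec-explicit} apply unchanged, and $\ell^k\le d^{2k}$.

For $k=1$ we need one more coordinate. Find an irreducible quadratic polynomial over $\F$, by exhaustive or random trial, and let $Q(x_0,x_1)$ be its homogenization. Thus $Q$ vanishes on $\F^2$ only at the origin. Take the graph
$$
y=Q(x_0,x_1)+\sum_{j=2}^{d-1}x_j^{j+1}
$$
in $\F^{\ell}$, where $\ell=d+1>1/\eps$. A line on which $x$ is constant meets it at most once. On any other line, the right-hand side is a polynomial in the parameter of the line. Its degree is $j+1$ for the largest $j\ge2$ with $x_j$ nonconstant, and is $2$ if there is no such $j$. Since $y$ has degree at most $1$, the points of intersection are the roots of a nonzero polynomial of degree at most $d$. So there are at most $d$ of them, and one call to the root finder lists them. This proves Theorem~\ref{THM-round}.

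\end{document}
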